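\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\begin{document}
\title{\bf On the Poles of the Spin $L$-Function for $GSO_{10}\times GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\baselineskip=18pt

\begin{abstract}
We determine when the degree 32 $L$-function of $GSO_{10}\times GL_2$ has a pole at $s=1$, for every cuspidal representation of $GSO_{10}$ with a generic Arthur parameter and every cuspidal representation of $GL_2$. The pole occurs exactly for the lifts from $G_2\times GL_2$, up to a quadratic twist. No Whittaker model is needed, and the central characters are arbitrary. Outside one explicit family we also exclude all other poles of the partial $L$-function in $Re(s)\ge 1/2$, and in the whole plane in the globally generic case.
\end{abstract}

\section{Introduction}

Let $F$ be a number field with adele ring ${\bf A}$. Let $\pi$ and $\tau$ be irreducible unitary cuspidal representations of the split groups $GSO_{10}({\bf A})$ and $GL_2({\bf A})$. The subject of this paper is the partial $L$ function
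$$L^S(s)=L^S(Spin^+\times St,\pi\times\tau,s).$$
Here $Spin^+$ is a half-spin representation of $GSpin_{10}({\bf C})$, and $St$ is the standard representation of $GL_2({\bf C})$. Throughout, $S$ is any finite set of places which is large enough in terms of $\pi$ and $\tau$. We write $\eta=\omega_\pi\omega_\tau$ for the product of the central characters.

Ginzburg and Hundley \cite{G-H} found a Rankin-Selberg integral for $L^S(s)$. Their main theorem relates the pole at $s=1$ to a period and to the lifting from $G_2\times PGL_2$. It assumes that $\pi$ is globally generic and that both central characters are trivial. Their kernel function is built from a cuspidal symmetric square of $\tau$, so the construction also leaves out dihedral $\tau$. We prove the relation between the pole and the lifting without these restrictions.

By \cite{A}, the restriction of $\pi$ to $SO_{10}$ has a transfer $\Pi$ to $GL_{10}$. We say that $\pi$ is of {\sl generic type} if its Arthur parameter is generic, that is, if $\Pi$ is an isobaric sum of distinct cuspidal representations of orthogonal type. This includes all globally generic $\pi$, and all $\pi$ with a tempered unramified component.

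Let $\mu_2$ be the kernel of $Spin^+$. It is a central subgroup of order two in $GSpin_{10}({\bf C})$. The inclusion $G_2\subset Spin_7$ and the isomorphism $GL_2=GSpin_3$ give a homomorphism
$$\iota:\mu_2\times G_2({\bf C})\times GL_2({\bf C})\to GSpin_{10}({\bf C}).$$
If $\eta^2=1$, we view $\eta$ as having values in $\mu_2$. We then call $\pi$ a {\sl weak lift} of $\eta\times\sigma\times\tau^\vee$ if almost all its Satake parameters are obtained by applying $\iota$ to those of $\eta$, $\sigma$ and $\tau^\vee$. In section 6 we prove

\medskip\noindent
{\bf Main Theorem:} {\sl Let $\pi$ be of generic type, and let $\tau$ be arbitrary. The following are equivalent:\\
1) $L^S(s)$ has a pole at $s=1$.\\
2) We have $\eta^2=1$, the isobaric sum $\Pi\otimes\eta$ contains $Ad(\tau)$, and for almost all $v$ the Satake class $c_v(\pi)$ meets $\iota(\eta_v,G_2({\bf C}),c_v(\tau^\vee))$.\\
3) We have $\eta^2=1$, and $\pi$ is a weak lift of $\eta\times\sigma\times\tau^\vee$ for a globally generic cuspidal representation $\sigma$ of $G_2({\bf A})$.\\
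When these hold, the pole is simple.}

\medskip
We add two complements. Normalize $\eta$ to be trivial on ${\bf R}_{>0}\subset{\bf A}^*$, and call $(\pi,\tau)$ {\sl exceptional} if $\eta$ has order four and both $\Pi$ and $\tau$ are invariant under twisting by $\eta^2$. For all other pairs, Theorem 7 states that $s=1$ is the only possible pole of $L^S(s)$ in $Re(s)\ge1/2$, and in all of ${\bf C}$ if $\pi$ is globally generic. Theorem 8 constructs the lifting, and says which triples have a cuspidal lift of generic type. The Main Theorem includes the exceptional pairs, but we do not exclude other poles for them. We do not treat nongeneric Arthur parameters.

The period of \cite{G-H} is not among our conditions. It comes from an integral which unfolds to the Whittaker model, and so it cannot detect a nongeneric $\pi$.

Our method is as follows. Suppose that $\eta=1$ and that $\Pi$ has no summand in common with $1\boxplus Ad(\tau)$. Then the pair $(\pi,\tau)$ has a cuspidal endoscopic lift to $GSO_{14}$, whose half-spin $L$ function is the product of $L^S(s)$ and its dual. A real pole of $L^S(s)$ would therefore give a {\sl double} pole of a maximal parabolic Eisenstein series on $E_8$, which is impossible. When there are common summands, the same product factors into $L$ functions of smaller groups, and we can read off its poles.

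The endoscopic lifting for similitude groups is due to Xu \cite{X}. We take the theorems of \cite{A} and \cite{X} as stated. They rest on the stable twisted trace formula, and our results inherit their dependence on the twisted weighted fundamental lemma; see \cite{AGIKMS}. We also use Ginzburg's theorem on the Spin $L$ functions of $GSO_{10}$ and $GSO_{12}$ \cite{G}, and the theorem of Ginzburg and Jiang on $G_2$ and $PGSp_6$ \cite{G-J}. For the Spin $L$ function of $PGSp_6$, the Whittaker hypothesis was removed by Gan and Savin \cite{Ga-S} by a different method; see also \cite{Ch}. Our use of triality follows Chenevier and Gan \cite{C-G}. The idea of excluding poles by the unitarity of residual representations is due to Kim \cite{K1}.

The paper is arranged as follows. Section 2 collects the results which we quote. Section 3 gives the identity in $GSpin_{14}({\bf C})$ on which the proof rests. Section 4 contains what we need about Eisenstein series on $E_7$ and $E_8$. In section 5 we reduce to the case $\eta^2=1$ by a computation at unramified places. The theorems are proved in section 6.

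\section{Notations and Known Liftings}

All groups are split, and cuspidal representations are irreducible and unitary. Put $G_m=GSO_m$ for $m$ even and $G_m=GSp_{m-1}$ for $m$ odd. Thus $G_1=GL_1$ and $G_3=GL_2$. We never use $m=2$, and $G_2$ always means the exceptional group. The dual group of $G_m$ is $GSpin_m({\bf C})$, which we realize in the Clifford algebra. Let $std$ be its $m$ dimensional orthogonal representation and $N$ its spinor norm. For $m$ even, let $\theta$ be the outer automorphism given by conjugation by an anisotropic vector.

Write $c_v(\pi)$ for the Satake parameter of $\pi$. For a Hecke character $\chi$, write $\chi_v$ for its value at a uniformizer. Then $N(c_v(\pi))=\omega_{\pi,v}$, and twisting $\pi$ by $\chi$ through the similitude factor multiplies $c_v(\pi)$ by $\chi_v$. An identity such as $std(\pi)=\Pi$ means an identity of Satake parameters at almost all places. Only finitely many such identities occur for a given pair $(\pi,\tau)$, and we take $S$ so large that they all hold outside $S$.

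Clifford multiplication gives a map $GSpin_a\times GSpin_b\to GSpin_{a+b}$, written $(c,c')\mapsto cc'$. If $a$ and $b$ are odd, both half-spin representations pull back to $Spin\otimes Spin$. If they are even, $Spin^+$ pulls back to $(Spin^+\otimes Spin^+)\oplus(Spin^-\otimes Spin^-)$.

By a {\sl parameter} we mean an isobaric sum of distinct self-dual cuspidal representations of orthogonal type, whose determinant (the product of the central characters) is trivial. Two sums are {\sl disjoint} if they have no common summand. A sum is {\sl small} if all its summands have degree at most three. By \cite{Ge-J}, $A=Ad(\tau)$ is a small parameter which does not contain $1$. It is cuspidal unless $\tau$ is dihedral. In the dihedral case $A=\kappa\boxplus B$, where $\kappa\ne1$ is quadratic and $B$ has determinant $\kappa$. Here $B$ is cuspidal or a sum of two quadratic characters.

We shall use the following known results.

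\smallskip\noindent
{\bf a)} Every parameter of degree $m$ equals $std(\pi)$ for some globally generic cuspidal representation $\pi$ of $G_m({\bf A})$. This is the descent of \cite{G-R-S1}, followed by extension to the similitude group (\cite{X}, section 1). Also, an automorphic representation $\pi$ for which $std(\pi)$ is a parameter is cuspidal. Indeed, a proper cuspidal support would produce a summand $\alpha\boxplus\alpha^\vee$ of $std(\pi)$.

\smallskip\noindent
{\bf b)} Two cuspidal representations of $G_m({\bf A})$ with the same parameter have, after twisting one by a Hecke character, the same Satake class up to $\theta$ at almost every place. Next, let $\pi_1,\pi_2$ be cuspidal representations with disjoint parameters of degrees $m_1,m_2$, not both odd, the second parameter being small. Then there is a cuspidal representation of $G_{m_1+m_2}({\bf A})$ whose Satake class is $c_v(\pi_1)c_v(\pi_2)$, up to $\theta$, for almost all $v$. These are Theorems 1.1 and 1.2 of \cite{X}, read at the unramified places. Theorem 1.2 requires that one parameter have no summand ``of $GL$-type'', and no summand of degree at most three is of that type.

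\smallskip\noindent
{\bf c)} A globally generic cuspidal representation of $GSp_{2n}({\bf A})$ has a nonzero globally generic theta lift to $GSO_{2n+2}({\bf A})$. This is a weak lift for $GSpin_{2n+1}\subset GSpin_{2n+2}$. See \cite{G-R-S2} and \cite{C-G}.

\smallskip\noindent
{\bf d)} If $\pi$ is globally generic and cuspidal on $GSO_8$, then each of $Spin^\pm(\pi)$ is an isobaric sum of distinct cuspidal representations $\Sigma_i$, and $L^S(Sym^2\otimes\omega_\pi^{-1},\Sigma_i,s)$ has a pole at $s=1$ for every $i$. To see this, pull $\pi$ back along the isogeny $GSpin_8\to GSO_8$ dual to $Spin^\pm$, as in \cite{C-G}, and apply \cite{A-S}. By \cite{A-S} again, $Spin(\pi)$ is an isobaric sum of cuspidal representations if $\pi$ is globally generic and cuspidal on $GSp_4$. If $\pi$ is cuspidal on $GSO_6$, then $Spin^\pm(\pi)$ is cuspidal on $GL_4$, by pullback.

\smallskip\noindent
{\bf e)} The partial half-spin $L$ functions of a globally generic cuspidal representation of $GSO_{10}({\bf A})$ are entire. The same holds for $GSO_{12}({\bf A})$ if the central character is trivial \cite{G}.

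\smallskip\noindent
{\bf f)} A globally generic cuspidal representation $\sigma$ of $G_2({\bf A})$ has a weak lift to $PGSp_6$ for $G_2\subset Spin_7$, and hence a transfer to $GL_7$. Conversely, a globally generic cuspidal representation of $PGSp_6({\bf A})$ whose partial Spin $L$ function has a pole at $s=1$ is a weak lift of such a $\sigma$. See \cite{G-R-S3} and \cite{G-J}.

\smallskip
We also use the uniqueness of isobaric decompositions \cite{J-S}, and the standard properties of $L^S(\alpha\times\beta,s)$ for cuspidal representations of general linear groups. This function has no zero in $Re(s)\ge1$. Its only possible real pole is a simple one at $s=1$, which occurs exactly when $\beta=\alpha^\vee$.

Let $T(c)$ be the scalar component of $c\in GSpin_m({\bf C})$ in the Clifford algebra. It is invariant under conjugation by the Clifford group. A computation in a maximal torus gives
$$T(cc')=T(c)T(c'),\qquad T(c)^2=N(c)\det\Big(\frac{1+std(c)}2\Big),$$
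where the first product is taken in $GSpin_{a+b}$. In particular $T(c)=0$ if and only if $std(c)$ has the eigenvalue $-1$.

\medskip\noindent
{\bf Lemma 1:} {\sl The class of a semisimple element $c$ is determined, up to $\theta$, by the eigenvalues of $std(c)$ together with $N(c)$ and $T(c)$. If $std(c)$ has the eigenvalue $1$, these data determine the class itself.}\\
{\sl Proof:} Let $c'$ have the same data. After a conjugation in the Clifford group we have $std(c')=std(c)$, and so $c'=\pm c$. If $c'=-c$, then $T(c)=0$. Hence $std(c)u=-u$ for some anisotropic vector $u$, and $ucu^{-1}=-c$. Finally, an anisotropic vector fixed by $std(c)$ commutes with $c$, and can be used to make the conjugating element even. \hfill $\blacksquare$

\section{A Lifting to $GSO_{14}$}

Given a family $c=(c_v)$ of semisimple classes, let $[c]$ denote the family of pairs $(N(c_v),T(c_v))$. We consider it up to changes at finitely many places, and up to multiplication by $(\chi_v^2,\chi_v)$ for a Hecke character $\chi$. These symbols form a commutative monoid, and $[cc']=[c][c']$. For a parameter $\Pi$, put $[\Pi]=[c(\pi)]$, where $\pi$ is cuspidal and $std(\pi)=\Pi$. This is well defined by a) and b). The parameter $1$ and the empty parameter have the unit symbol.

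\medskip\noindent
{\bf Lemma 2:} {\sl Let $\Pi_1$ and $\Pi_2$ be disjoint parameters, with $\Pi_2$ small. Then
$$[\Pi_1\boxplus\Pi_2]=[\Pi_1][\Pi_2].$$
Suppose that both degrees are odd, and that $\pi,\pi_1,\pi_2$ are cuspidal with parameters $\Pi_1\boxplus\Pi_2$, $\Pi_1$, $\Pi_2$. Then $c(\pi)=\chi\, c(\pi_1)c(\pi_2)$ for a unitary Hecke character $\chi$.}\\
{\sl Proof:} If $\Pi$ does not contain $1$, then $[\Pi\boxplus1]=[\Pi]$. This follows from b) if the degree of $\Pi$ is even, and from a) and c) if it is odd. So we may assume that neither $\Pi_i$ contains $1$. If both degrees are then odd, replace $\Pi_2$ by $\Pi_2\boxplus1$. Now b) gives the formula. The last assertion follows from Lemma 1, since an element of an odd special orthogonal group has the eigenvalue $1$. \hfill $\blacksquare$

\medskip
We need a substitute for Lemma 2 when the parameters are not disjoint. Let $h:GL_k({\bf C})\to GSpin_{2k}({\bf C})$ be the homomorphism for which the half-spin representations pull back to $\Lambda^{ev}{\bf C}^k$ and $\Lambda^{odd}{\bf C}^k$. Then $std(h(g))=g\oplus{}^tg^{-1}$ and $N(h(g))=\det g$.

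From now on $\pi$ is of generic type on $GSO_{10}$, with parameter $\Pi$. Put $V=Spin^+(\pi)\otimes\tau$, so that $L^S(s)=L^S(V,s)$. Let $C$ be the sum of the common summands of $\Pi$ and $1\boxplus A$, and let $k$ be its degree. Let $\Pi_1$ be the sum of the summands which occur in exactly one of the two. Then $\Pi_1$ is a parameter of degree $14-2k$.

\medskip\noindent
{\bf Proposition 3:} {\sl Suppose that $\eta=1$. There is a globally generic cuspidal representation $\pi_1$ of $GSO_{14-2k}({\bf A})$, with parameter $\Pi_1$ and central character $\det C$, such that}
\begin{equation}\label{key}
V\oplus V^\vee=\big(Spin^+(\pi_1)\otimes\Lambda^{ev}C\big)\oplus\big(Spin^-(\pi_1)\otimes\Lambda^{odd}C\big).
\end{equation}
{\sl Proof:} Write $\Pi=C_0\boxplus\Pi_0$ and $A=C_0\boxplus A_0$, where $C_0$ is the common part of $\Pi$ and $A$. We first show that
\begin{equation}\label{symbol}
[\Pi][A]=[h(C_0)][\Pi_0\boxplus A_0].
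\end{equation}
If $C_0$ is empty, this is Lemma 2. If $C_0=A$, it follows from Lemma 2 and the identity $[A]^2=[h(A)]$, which is the formula for $T(c)^2$.

In the remaining case $\tau$ is dihedral, and $\Pi_0$, $C_0$, $A_0$ all have the same determinant $\kappa\ne1$. Let $K/F$ be the corresponding quadratic extension. One of $C_0,A_0$ equals $\kappa$, and the other is induced from $K$. There are infinitely many $S_3$-extensions of $F$ containing $K$. Their two dimensional representations give cuspidal representations of orthogonal type with determinant $\kappa$. Choose two distinct ones, $D$ and $D'$, which occur neither in $\Pi$ nor in $A$. Lemma 2 gives
\begin{equation}\label{aux}
\begin{aligned}
{}[\Pi][D\boxplus D']&=[\Pi_0\boxplus D][C_0\boxplus D'],\\
[\Pi_0\boxplus A_0][D\boxplus D']&=[\Pi_0\boxplus D][A_0\boxplus D'].
\end{aligned}
\end{equation}

The parameters $A$, $C_0\boxplus D'$ and $A_0\boxplus D'$ come from representations of the Weil group $W_F$ in $SO_3({\bf C})$ or $SO_4({\bf C})$ which map $W_K$ into a torus. By \cite{La} these lift to $GSpin_3=GL_2$ or to $GSpin_4\subset GL_2\times GL_2$. The resulting two dimensional representations are induced from $K$, and hence are automorphic. So the symbols of these three parameters are the symbols of their lifts. Two lifts of the same orthogonal representation of $W_F$ differ by a Hecke character. Applying this to $C_0\oplus C_0\oplus A_0\oplus D'$, we get
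\begin{equation}\label{weil}
[C_0\boxplus D'][A]=[h(C_0)][A_0\boxplus D'].
\end{equation}

By \eqref{aux} and \eqref{weil}, the two sides of \eqref{symbol} become equal after multiplication by $[A_0\boxplus D'][D\boxplus D']$. The $N$-component of this factor can always be cancelled. Its $T$-component can be cancelled at $v$ unless one of $A_0,D,D'$ has the eigenvalue $-1$ there. If $\kappa_v=1$, the eigenvalues of $D$ and $D'$ are cube roots of unity. If $\kappa_v=-1$, then $A_0$ has the eigenvalue $-1$. So cancellation can fail only where $A_0$ has the eigenvalue $-1$. At such a place the $T$-components of both sides of \eqref{symbol} vanish. This proves \eqref{symbol}.

Adding or removing the summand $1$ changes no symbol, so $[\Pi][A]=[h(C)][\Pi_1]$. Choose $\pi_1$ by a). After a twist of $\pi_1$, the two families
$$c(\pi)c(\tau)\in GSpin_{13}({\bf C})\subset GSpin_{14}({\bf C})\qquad\text{and}\qquad h(C)c(\pi_1)$$
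have the same $N$ and $T$. Both have standard image $\Pi\boxplus A\boxplus1$, so they are conjugate by Lemma 1. Comparing $N$ gives $\omega_{\pi_1}\det C=\eta=1$. A half-spin representation maps the first family to $(Spin^+(\pi)\oplus Spin^-(\pi))\otimes\tau$. Since $Spin^-=(Spin^+)^\vee\otimes N$ and $\eta=1$, this equals $V\oplus V^\vee$. \hfill $\blacksquare$

\section{Eisenstein Series on $E_7$ and $E_8$}

We use three maximal Levi subgroups $M$ of exceptional groups $E$. Here $GE_7$ has connected center and simply connected derived group, and the same is true of its dual.
$$\begin{array}{c|c|c|c|c|c}
 &E&M&H&r_1&r_2\\ \hline
{\rm I}&GE_7&D_5A_1&GSO_{10}\times GL_2&Spin^+\otimes St&std\otimes N\cdot\det\\
{\rm II}&GE_7&D_6&GSO_{12}&Spin^\pm&N\\
{\rm III}&E_8&D_7&GSO_{14}&Spin^+&std\otimes N
\end{array}$$
The group $\widehat M$ acts on the Lie algebra of the unipotent radical by $r_1\oplus r_2$. Let $\varpi$ be the fundamental coweight of $\widehat E$ which takes the value $i$ on the roots in $r_i$.

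The representation $r_1$ identifies $\widehat M/Z(\widehat E)$ with a quotient of $\widehat H$. Since $Z(\widehat E)$ is a torus and $\widehat H$ has simply connected derived group, the quotient map lifts to $\widehat H\to\widehat M$. Dually we get a map $M\to H$.

Take a cuspidal representation of $H({\bf A})$ whose orthogonal factor is of generic type. Let $\rho$ be an irreducible summand of its pullback to $M({\bf A})$, chosen globally generic if the given representation is. Write $t_v$ for the Satake parameters of $\rho$. Let $w_0$ be the nontrivial element of the relative Weyl group. The function $L^S(r_1,\rho,s)$ is meromorphic \cite{L}. If $\rho$ is globally generic, we also have the complete function $L(r_1,\rho,s)$ and its functional equation \cite{S}.

\medskip\noindent
{\bf Proposition 4:} {\sl Let ${\cal L}(s)$ be either $L^S(r_1,\rho,s)$ or, if $\rho$ is globally generic, $L(r_1,\rho,s)$. Suppose that ${\cal L}$ has a pole at a real point $s_1\ge1/2$, and none at $s_1+1$. Then the pole is simple and $w_0\rho\cong\rho$. Moreover, for almost all $v$, the unramified representation of $E(F_v)$ with Satake parameter $t_vq_v^{s_1\varpi}$ is unitary.

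If $\rho$ is globally generic, no local factor of $L(r_1,\rho,s)$ has a pole in $Re(s)\ge3/2$.}\\
{\sl Proof:} Let ${\cal M}(s)$ be the global intertwining operator. By Langlands' theory (\cite{M-W}, IV.3), a pole of ${\cal M}(s)$ at a real point $s_1>0$ is simple and forces $w_0\rho\cong\rho$. The residues of the Eisenstein series at $s_1$ are then square integrable modulo the center. So it is enough to show that ${\cal M}$ has a pole at $s_1$ of at least the same order as ${\cal L}$.

The places outside $S$ contribute to ${\cal M}(s)$ the factor
\begin{equation}\label{ct}
\frac{L^S(r_1,\rho,s)\,L^S(r_2,\rho,2s)}{L^S(r_1,\rho,s+1)\,L^S(r_2,\rho,2s+1)}.
\end{equation}
Now $L^S(r_2,\rho,s)$ is a product of standard $L$ functions of unitary cuspidal representations. It has no zero in $Re(s)\ge1$ and no pole in $Re(s)>1$. An unnormalized local intertwining operator does not vanish identically at any point. This settles the partial $L$ function.

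For the complete $L$ function, ${\cal M}(s)$ is the product of the complete version of \eqref{ct}, an exponential factor, and Shahidi's normalized operators ${\cal N}_v(s)$. We show that ${\cal N}_v(s)$ is holomorphic and nonzero for $Re(s)\ge1/2$, following the method of \cite{K2}. We use two facts: local $L$ factors of generic tempered representations are holomorphic for $Re(s)>0$, and a standard module with generic Langlands quotient is irreducible (\cite{C-S}, \cite{H-M}, \cite{H-O}).

Thus $\rho_v$ is fully induced from a generic tempered representation twisted by a real exponent $\nu$. On the factor $SO_{2n}$ the coordinates of $\nu$ have absolute value less than $1/2$, because they are exponents of a unitary generic representation of $GL_{2n}$ \cite{A}. The same bound holds on $GL_2$. For $n$ odd, one coordinate vanishes, since $\nu$ is Weyl conjugate to $-\nu$. Hence in all three cases $\nu$ has absolute value less than $3/2$ on the weights of $r_1$, and less than $1/2$ on those of $r_2$. This proves the assertion on the local factors. It also shows that $L(r_2,\rho,2s+1)$ is finite at $s_1$.

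Factor ${\cal N}_v(s)$ into normalized operators of relative rank one with tempered data. Each has an argument $z$, the value of $s\varpi+\nu$ on a reduced relative root. A factor with $Re(z)\ge0$ is holomorphic. Suppose that $Re(z)<0$. Since $s\varpi+\nu$ has positive real part on all weights of $r_2$, this factor involves only weights of $r_1$. It therefore has a single $L$ function, and $Re(z)>-1$. By \cite{C-S}, Proposition 5.3, the standard module at $-z$ is reducible only if a tempered $L$ factor has a pole at $1+z$. This does not happen. So the operator at $-z$ is an isomorphism, and our factor, being its inverse, is holomorphic. Hence ${\cal N}_v(s)$ is holomorphic. Finally, a normalized operator with generic tempered data is nonzero wherever it is holomorphic \cite{Z}. \hfill $\blacksquare$

\medskip
Two remarks will be used below. First, a pole of ${\cal L}$ at a real point $s_0\ge1/2$ always gives a point $s_1$ as in the proposition, namely the last pole in $s_0+{\bf Z}_{\ge0}$. Second, let $\rho$ be globally generic. Local factors have no zeros, so a pole of $L^S(r_1,\rho,s)$ at $s_0<1/2$ gives a pole of $L(r_1,\rho^\vee,s)$ at $1-s_0$, of at least the same order.

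\section{An Unramified Computation}

In this section we use case I to restrict the central characters.

\medskip\noindent
{\bf Proposition 5:} {\sl Suppose that $L^S(s)$ has a pole at a real point $s_0$, and that either $s_0\ge1/2$ or $\pi$ is globally generic. Then either $\eta^2=1$, or else $(\pi,\tau)$ is exceptional and $s_0\ne1$.}\\
{\sl Proof:} Passing to the contragredient pair if $s_0<1/2$, we get $w_0\rho\cong\rho$ from Proposition 4.

Take orthogonal vectors $\delta,e_1,\ldots,e_5,f$, all of length one except that $(f,f)=1/2$. The roots of $\widehat M$ are $\pm e_i\pm e_j$ and $\pm2f$. The roots in $r_1$ are $\frac12(\delta\pm e_1\pm\cdots\pm e_5)\pm f$, where the number of minus signs in the bracket has a fixed parity. The roots in $r_2$ are $\delta\pm e_i$. We identify roots with coroots, so that $\varpi=2\delta$. We call $(\varpi,\alpha)$ the level of a root $\alpha$.

Fix $v\notin S$, and put $t=t_v$ in the maximal torus. Since $\varpi=(\delta+e_1)+(\delta-e_1)$, we have $\varpi(t)=\eta_v^2$. There is a Weyl element $w$ with $wt=t$ and $w\varpi=-\varpi$. Hence $\varpi(t)=\pm1$, and $r_2(t)$ is conjugate to its inverse. It follows that $\eta^4=1$ and $\Pi\otimes\eta^2=\Pi$.

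Assume that $\eta^2\ne1$, and take $v$ with $\varpi(t)=-1$. By Steinberg's theorem, $w$ lies in the Weyl group of the root system $\{\alpha:\alpha(t)=1\}$. Order this system so that $\varpi$ is dominant. Its longest element then sends $\varpi$ to $-\varpi$. It is a product of reflections in at most seven mutually orthogonal positive roots $\beta_j$. Thus
$$2\varpi=\sum(\varpi,\beta_j)\beta_j,\qquad \sum(\varpi,\beta_j)^2=8.$$
The nonzero levels are therefore $(2,2)$ or $(2,1,1,1,1)$. The first possibility gives $\varpi(t)=1$. So $t$ is killed by five orthogonal roots, one of level two and four of level one. After permuting the $e_i$ and changing their signs, these are
$$\beta=\delta+e_5,\qquad \tfrac12(\delta-e_5)\pm\mu+f,\qquad\tfrac12(\delta-e_5)\pm\mu'-f,$$
where $\mu=\frac12(e_1+e_2+e_3+e_4)$ and $\mu'=\frac12(e_1+e_2-e_3-e_4)$. The root $\delta-e_5=\varpi-\beta$ has the value $-1$ on $t$. Adding the level one roots in pairs, we find that $2f$, $e_1+e_2$ and $e_3+e_4$ also have the value $-1$. The value on $2f$ shows that $\tau\otimes\eta^2=\tau$. Hence the pair is exceptional.

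It remains to exclude $s_0=1$. By Proposition 4 it is enough to show that $tq_v^{s\varpi}$ is not the parameter of a unitary representation for any integer $s\ge1$. By \cite{B-M}, unitarity depends only on the root system $\Phi=\{\alpha:\alpha(t)>0\}$ and on the real exponent of the parameter. It must hold for each irreducible component of $\Phi$. We compute the component $\Phi_\beta$ which contains $\beta$. It is generated by $\beta$ and the roots $\alpha\in\Phi$ with $(\alpha,\beta)=1$.

Put $u_1=(\delta+e_1)(t)$ and $u_2=(\delta+e_3)(t)$. These are eigenvalues of $\Pi\otimes\eta$, so $|u_j|=q_v^{\nu_j}$ with $|\nu_j|<1/2$ \cite{J-S}. The product of the reflections in $e_1+e_2$ and $2f$ permutes our five roots, fixes $u_2$, and changes the sign of $u_1$. We may treat $u_2$ in the same way. So assume that $u_j>0$ whenever $u_j$ is real. Write
$$t=t_0\cdot(e_1-e_2)^\vee(u_1)\cdot(e_3-e_4)^\vee(u_2).$$
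On $t_0$ all the roots $\delta+e_i$ have the value $1$, while $\delta-e_i$, $e_i+e_j$ and $2f$ have the value $-1$. Define orthonormal vectors
$$\varepsilon_0=\tfrac14(3\delta+e_1+\cdots+e_5)+\tfrac12f,\qquad\varepsilon_i=\delta+e_i-\varepsilon_0\quad(1\le i\le5).$$
Every root has the value $\pm1$ on $t_0$. The roots with value $1$ are the $\pm\varepsilon_i\pm\varepsilon_j$ and one pair orthogonal to these. We have $\beta=\varepsilon_0+\varepsilon_5$. A root $\alpha$ with $(\alpha,\beta)=1$ is orthogonal to exactly one of $e_1-e_2$ and $e_3-e_4$, and so $\alpha(t)=\alpha(t_0)u_j^{\pm1}$ for one $j$.

If neither $u_j$ is real, then $\Phi_\beta=\{\pm\beta\}$. The exponent has the value $2s>1$ on $\beta$, which is outside the complementary series. Otherwise $\Phi_\beta$ has type $D_4$ or $D_6$. In the coordinates $\varepsilon_i$ the exponent is
\begin{equation}\label{exp}
\Big(\frac{3s}2,\ \frac s2+\nu_1,\ \frac s2-\nu_1,\ \frac s2+\nu_2,\ \frac s2-\nu_2,\ \frac s2\Big),
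\end{equation}
where the entries with $\nu_j$ are omitted if $u_j$ is not real.

By \cite{B}, section 3, a real unitary exponent in type $D$ is the sum of half the neutral element of an $sl_2$-triple and a generic complementary series exponent for the centralizer of the triple. This implies the following. The coordinates and their negatives can be divided into strings $\{y-\frac{l-1}2,\ldots,y+\frac{l-1}2\}$ with step one and $|y|<1$. Each even length $l$ occurs an even number of times. If an odd length occurs at most twice, then $y=0$ for its strings, since the corresponding factor of the centralizer is $so_1$ or $so_2$.

Consider the string containing $3s/2$. The other entries of \eqref{exp} have absolute value less than $(s+1)/2$. For $s\ge2$ the string thus has length one, and $y\ge3$. Let $s=1$. Lengths one and two give $y\ge1$. Every string of length at least three contains $3/2$ or $-3/2$. So length three would occur at most twice, with $y=1/2$, and length four would occur exactly once. No longer string is possible. Hence \eqref{exp} is not unitary. \hfill $\blacksquare$

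\section{The Main Theorem}

We keep the notations $V,A,C,\Pi_1,\pi_1$ of section 3. We begin with the case $\eta=1$.

\medskip\noindent
{\bf Proposition 6:} {\sl Suppose that $\eta=1$ and that $L^S(s)$ has a pole at a real point $s_0$. Then $s_0=1$, the pole is simple, and $\pi$ is a weak lift of $1\times\sigma\times\tau^\vee$ for a globally generic cuspidal representation $\sigma$ of $G_2({\bf A})$.}\\
{\sl Proof:} By unitarity, $L^S(V^\vee,s)=\overline{L^S(V,\bar s)}$. Hence at every real pole of $L^S(s)$, the partial $L$ function of the right side of \eqref{key} has a pole of order at least two. We go through the possibilities for $C$. In the first three we show that there is no real pole.

\smallskip
{\sl (i) $C$ is empty.} Then $\pi_1$ is a representation of $GSO_{14}({\bf A})$, and $L^S(Spin^+,\pi_1,s)=L^S(V,s)L^S(V^\vee,s)$. No real pole of this function is simple. By case III of Proposition 4, it has no real pole $s_0\ge1/2$. The same holds for $\pi_1^\vee$, which has the same partial $L$ function. A pole at $s_0<1/2$ would give a multiple pole of $L(Spin^+,\pi_1^\vee,s)$ at $1-s_0$. But this function is finite at $2-s_0>3/2$, since the partial function and the local factors are. This contradicts Proposition 4.

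\smallskip
{\sl (ii) $C$ contains $1$.} If $k=1$, then $\pi_1$ is a representation of $GSO_{12}({\bf A})$ with trivial central character. If $k=2$, then $\pi_1$ is a representation of $GSO_{10}({\bf A})$ and $C$ is a sum of characters. In both cases the $L$ function of \eqref{key} is entire, by e).

If $k=3$, then $C=1\boxplus B$, where $\kappa=\det B\ne1$, and $\Lambda^{ev}C=\Lambda^{odd}C=1\boxplus\kappa\boxplus B$. A real pole requires a common summand $\Sigma_i$ of this sum and one of $Spin^\pm(\pi_1)$. By d), $L^S(Sym^2\otimes\kappa^{-1},\Sigma_i,s)$ then has a pole at $s=1$. This is false if $\Sigma_i$ is a character with $\Sigma_i^2=1$. It is also false if $\Sigma_i=B$ is cuspidal, since the function is then the adjoint $L$ function of $B$.

If $k=4$, then $Spin^\pm(\pi_1)$ are cuspidal on $GL_4$. Each of $\Lambda^{ev}C$ and $\Lambda^{odd}C$ consists of two copies of $1\boxplus A$, whose summands have degree at most three. Again there is no pole.

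\smallskip
{\sl (iii) $C$ is a nonempty proper part of $A$.} Now $\Pi_1$ contains $1$.

Suppose that $C=\kappa$ is a character. Then $\pi_1$ is a representation of $GSO_{12}({\bf A})$ with central character $\kappa$. A real pole of one of its half-spin $L$ functions gives $w_0\rho\cong\rho$ in case II of section 4. On $\widehat M$, the 56 dimensional representation of $\widehat E$ has pieces of dimensions $12,32,12$. The outer two are twists of $std$ by characters whose ratio is $r_2=N$, and $w_0$ interchanges them. Hence $\Pi_1\otimes\kappa=\Pi_1$. This is impossible, because $\Pi_1$ contains $1$ but not $\kappa$.

Suppose that $k=2$. By e), a pole can only arise if $C$ is cuspidal, and then only from $Spin^-(\pi_1)\otimes C$. This is the degree 32 $L$ function of the pair $(\pi_1^\theta,C)$. The product of the central characters of this pair is trivial, and $\Pi_1$ contains $1$. So case (ii), applied to this pair, shows that there is no real pole.

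\smallskip
{\sl (iv) $C=A$.} Then $\Pi=X\boxplus A$, where $X$ is a parameter of degree seven, disjoint from $1\boxplus A$. By a) and Lemma 2, there is a globally generic cuspidal representation $\epsilon$ of $GSp_6({\bf A})$ with parameter $X$ such that
\begin{equation}\label{eps}
c(\pi)=c(\epsilon)c(\tau^\vee).
\end{equation}
Its central character is $\eta=1$. Put $\Sigma=Spin(\epsilon)$. By c) and d), $\Sigma$ is a parameter of degree eight, and $V=\Sigma\otimes(1\boxplus A)$. Hence $s_0=1$, and the order of the pole is the number of common summands of $\Sigma$ and $1\boxplus A$.

We claim that every common summand is a character. Apply triality to the theta lift of $\epsilon$. This gives a cuspidal representation $\pi_2$ of $PGSO_8({\bf A})$ with
$$std(\pi_2)=\Sigma,\qquad Spin^+(\pi_2)=1\boxplus X.$$

Suppose that $A=\kappa\boxplus B$, with $B$ a cuspidal summand of $\Sigma$. If $\kappa_v=-1$, then $\Sigma$ has both eigenvalues $1$ and $-1$ at $v$. By Lemma 1, $c_v(\pi_2)$ is then conjugate to $-c_v(\pi_2)$. So $1\boxplus X$ is invariant under twisting by $\kappa$. Thus $X$ contains $\kappa$, although it is disjoint from $A$.

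Suppose next that $A$ is a cuspidal summand of $\Sigma$. By a) and Lemma 2, $c(\pi_2)=c(\xi)c(\tau^\vee)$ for a globally generic cuspidal representation $\xi$ of $GSp_4({\bf A})$. Hence $1\boxplus X=Spin(\xi)\otimes\tau^\vee$. The $L$ function of the left side has a pole at $s=1$, so $Spin(\xi)=\tau\boxplus\tau'$ for some $\tau'$ on $GL_2$. The product $\tau'\boxtimes\tau^\vee$ is automorphic \cite{R}, and
$$1\boxplus X=1\boxplus A\boxplus(\tau'\boxtimes\tau^\vee).$$
Thus $X$ contains $A$, which is again a contradiction. The claim follows.

So $\Sigma$ contains a character $\kappa$, possibly trivial, which occurs in $1\boxplus A$. We have $\kappa^2=1$ and $\tau\otimes\kappa=\tau$. Replacing $\epsilon$ by $\epsilon\otimes\kappa$ therefore preserves \eqref{eps}, and we may assume that $\Sigma$ contains $1$. By f), $\epsilon$ is a weak lift of a globally generic cuspidal representation $\sigma$ of $G_2({\bf A})$. By \eqref{eps}, $\pi$ is a weak lift of $1\times\sigma\times\tau^\vee$. Finally $\Sigma=1\boxplus X$ has exactly one summand in common with $1\boxplus A$, so the pole is simple. \hfill $\blacksquare$

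\medskip
The nontrivial element $z$ of $\mu_2$ is $\pm\sqrt{-1}$ times the product of the vectors of an orthonormal basis. Thus $std(z)=-1$ and $N(z)=-1$. If $\eta^2=1$, the central homomorphism $\eta:W_F\to\mu_2$ corresponds to an automorphic character $\widetilde\eta$ of $GSO_{10}({\bf A})$. Twisting $\pi$ by $\widetilde\eta$ replaces $\Pi$ by $\Pi\otimes\eta$ and $\omega_\pi$ by $\omega_\pi\eta$, and leaves $L^S(s)$ unchanged. Hence Proposition 6 applies to $(\pi\otimes\widetilde\eta,\tau)$. We can now prove

\medskip\noindent
{\bf Main Theorem:} {\sl Let $\pi$ be of generic type, and let $\tau$ be arbitrary. The following are equivalent:\\
1) $L^S(s)$ has a pole at $s=1$.\\
2) We have $\eta^2=1$, the isobaric sum $\Pi\otimes\eta$ contains $Ad(\tau)$, and for almost all $v$ the Satake class $c_v(\pi)$ meets $\iota(\eta_v,G_2({\bf C}),c_v(\tau^\vee))$.\\
3) We have $\eta^2=1$, and $\pi$ is a weak lift of $\eta\times\sigma\times\tau^\vee$ for a globally generic cuspidal representation $\sigma$ of $G_2({\bf A})$.\\
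When these hold, the pole is simple.}\\
{\sl Proof:} Assume 1). Proposition 5 gives $\eta^2=1$. Proposition 6, applied to $\pi\otimes\widetilde\eta$, then gives 3) and the simplicity of the pole.

Assume 3), and let $X$ be the transfer of $\sigma$ to $GL_7$. Then $\Pi\otimes\eta=X\boxplus A$ by \cite{J-S}, and 2) follows.

Assume 2), and write $\Pi\otimes\eta=X\boxplus A$. The spin representation of $Spin_7$ restricts to $G_2$ as the sum of the trivial and the seven dimensional representations. Hence $V=(1\boxplus X)\otimes(1\boxplus A)$, and
$$L^S(s)=\zeta^S(s)L^S(A,s)L^S(X,s)L^S(X\times A,s).$$
None of the last three factors vanishes at $s=1$. Thus 1) holds. \hfill $\blacksquare$

\medskip
We end with the two complements announced in the introduction.

\medskip\noindent
{\bf Theorem 7:} {\sl Let $\pi$ be of generic type. Assume that $\eta$ is trivial on ${\bf R}_{>0}$ and that $(\pi,\tau)$ is not exceptional. Then $L^S(s)$ is holomorphic for $Re(s)\ge1/2$, $s\ne1$. If $\pi$ is globally generic, then $L^S(s)$ is holomorphic for all $s\ne1$, and so it is entire unless $\pi$ is a lift as in the Main Theorem.}\\
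{\sl Proof:} Let $s_0+iy$ be a pole in the stated region, with $s_0$ and $y$ real. The $L$ function of $(\pi,\tau\otimes|\cdot|^{iy})$ has a pole at $s_0$. By Proposition 5, the character $\eta|\cdot|^{2iy}$ has finite order, and so $y=0$. The same proposition gives $\eta^2=1$. Proposition 6, applied to $\pi\otimes\widetilde\eta$, gives $s_0=1$. \hfill $\blacksquare$

\medskip\noindent
{\bf Theorem 8:} {\sl Let $\sigma$ be a globally generic cuspidal representation of $G_2({\bf A})$, with transfer $X$ to $GL_7$. Let $\tau$ be cuspidal on $GL_2({\bf A})$, and let $\eta$ be a Hecke character with $\eta^2=1$. Then $\eta\times\sigma\times\tau^\vee$ has a cuspidal weak lift of generic type to $GSO_{10}({\bf A})$ if and only if $X\boxplus Ad(\tau)$ is a sum of distinct cuspidal representations of orthogonal type. In that case it has a globally generic cuspidal weak lift.}\\
{\sl Proof:} The condition is necessary, since a lift has transfer $(X\boxplus A)\otimes\eta$. Conversely, suppose that it holds. By a) and f), $\sigma$ has a cuspidal weak lift $\epsilon$ to $PGSp_6({\bf A})$. By a), there is a globally generic cuspidal representation $\pi_0$ of $GSO_{10}({\bf A})$ with parameter $X\boxplus A$. By Lemma 2 we may twist $\pi_0$ so that $c(\pi_0)=c(\epsilon)c(\tau^\vee)$. Then $\pi_0\otimes\widetilde\eta$ is the required lift. \hfill $\blacksquare$

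\end{document}
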